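\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\title{The Exact Distortion for Sending Three or More Correlated
Gaussian Sources Over a Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $K\ge3$ encoders observes one of $K$ equally correlated memoryless
Gaussian sources and sends it, under a common power constraint, over a Gaussian
multiple-access channel. The receiver reconstructs all the sources. The least
achievable distortion has been known exactly only at low SNR, where uncoded
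transmission is optimal. We prove a new necessary condition and show that a
superposition of uncoded transmission and vector quantization meets it. For
every $K\ge3$ and every correlation $0<\rho<1$, this gives the exact least
distortion at all SNRs beyond an explicit threshold. For
$(K-1)^{-2}\le\rho\le(100(K-1)^4)^{-1/3}$ it gives the exact least distortion at
\emph{every} SNR, together with a necessary and sufficient condition for the
optimality of uncoded transmission.
\end{abstract}

\section{Introduction and Problem Statement}

Several sensors observe correlated Gaussian sources and share a Gaussian
multiple-access channel (MAC) to a receiver that wants all of them. Uncoded
inputs inherit the correlation of the sources and add coherently, but they
describe only the sum of the sources. Quantized inputs describe every source,
but they lose part of the coherent gain. We ask for the best tradeoff between
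power and distortion over all codes.

Blocks of length $n$ are written in boldface, logarithms are natural, and
$\ent(\cdot)$ is differential entropy. We write $\avg$ for the average over the
times $k=1,\dots,n$, and $(\cdot)^+$ for the positive part.

The source vectors $(S_{1,k},\dots,S_{K,k})$ are IID zero-mean Gaussian, with
unit variances and all pairwise correlations equal to $\rho\in(0,1)$.
Encoder~$i$ sends $\mathbf X_i=f_i(\mathbf S_i)\in\mathbb R^n$, and
\begin{equation}
Y_k=\frac1{\sqrt K}\sum_{i=1}^K X_{i,k}+Z_k,\qquad
\E\|\mathbf X_i\|^2\le np ,
\end{equation}
where the $Z_k$ are IID standard Gaussians independent of the sources. The MAC
with unit gains, power $P$ per encoder and noise variance $N$ corresponds to
$p=KP/N$.

\begin{definition}
The distortion of a code whose receiver forms the estimates
$\hat{\mathbf S}_i(\mathbf Y)$ is
$D=\frac1{nK}\sum_i\E\|\mathbf S_i-\hat{\mathbf S}_i\|^2$. The infimum of $D$
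over all codes of all block-lengths is denoted by $D^*(p)$.
\end{definition}

Time-sharing over cyclic shifts of the encoders shows that $D^*(p)$ is also the
least distortion achievable on all sources simultaneously. Throughout, $K\ge3$ and
\begin{equation}
m=K-1,\qquad A=1+m\rho,\qquad B=1-\rho,\qquad
\theta=\frac1B-\frac1A=\frac{K\rho}{AB}.
\end{equation}
The source covariance has eigenvalue $A$ along $(1,\dots,1)$ and eigenvalue $B$
on the orthogonal complement. Note that $A+mB=K$, and that $mB\theta\ge1$
exactly when $\rho\ge m^{-2}$.

\medskip

The study of correlated sources over a MAC goes back to \cite{CES}. Lapidoth and
Tinguely \cite{LT} posed the Gaussian problem for $K=2$. Their necessary
condition bounds the correlation of the inputs by $\rho$ \cite{Wit} and then
treats the MAC as a point-to-point channel. It proves uncoded transmission
optimal at low SNR, and it gives the leading term of the distortion as the SNR
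tends to infinity. They also proposed to superimpose uncoded transmission on
vector quantization \cite[Theorem~IV.6]{LT}, a scheme later generalized to
hybrid coding in \cite{MLK}. Bross and Laufer \cite{BL} added a one-way
conference link and studied the resulting high-SNR asymptotics. Models with more
encoders appear in \cite{Gas,Floor,TCDS}. For our model the point-to-point bound
shows that uncoded transmission is optimal when $p\le\theta$; see \cite{TCDS} and
Remark~\ref{rem:low}. Other necessary conditions are given in \cite{KU,LW,GGY}.
To our knowledge, none of these works determines $D^*(p)$ for any $p>\theta$.

The contributions of this paper are the following.
\begin{itemize}
\item We derive a necessary condition that makes the encoders pay, in mutual
information, for the correlation of their inputs (Theorem~\ref{th:nec}).
\item We give an explicit test under which this condition is met with equality
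by the $K$-encoder version of the Lapidoth--Tinguely scheme
(Theorems~\ref{th:ach} and~\ref{th:match}).
\item For every $K\ge3$ and every $\rho$, we determine $D^*(p)$ exactly at all
SNRs beyond a finite threshold (Theorem~\ref{th:high}).
\item For an explicit interval of correlations, we determine $D^*(p)$ at every
SNR and decide exactly when uncoded transmission is optimal
(Theorem~\ref{th:all} and Corollary~\ref{cor:all}).
\end{itemize}

Section~II states the results, and Sections~III--VII prove the five theorems in
order. The Appendix derives the first-order conditions for the best hybrid
scheme.

\section{Main Results}

\subsection{Necessary condition}

For parameters $x\in(0,1]$ and $q\in(\rho,1)$ put
\begin{equation}\label{eq:ct}
c=\frac xA+\frac{1-x}B,\qquad \tau=\frac1{1-q},\qquad t=\tau-\frac1A .
\end{equation}

\begin{theorem}\label{th:nec}
Fix $x$ and $q$. For every code of power $p$ and distortion $D$ there are, for
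each time $k$, numbers $j_+\ge1/A$, $j_-\ge1/B$, $\chi\ge1$ (whose index $k$ we
suppress), $p_k\ge0$ and $G_k\in[1,1+Ap_k]$, such that
\begin{gather}
\avg p_k\le p,\qquad \avg\Bigl(\frac1{j_+}+\frac m{j_-}\Bigr)\le KD,
\label{eq:n1}\\
\avg\log\bigl(Aj_+(Bj_-)^m\chi\bigr)\le\avg\log G_k,\label{eq:n2}\\
G_k\le1+p_k+m\rho\Bigl(p_k+\frac1x\Bigr)
\max\Bigl\{\frac{\hat h}{1+\hat h},\frac\rho{q^2}\Bigr\},\label{eq:n3}
\end{gather}
where
\begin{equation}\label{eq:hhat}
\hat h=xj_++(1-x)j_--c+\frac Km(\chi-1)\bigl(t+\max\{j_+,j_-\}\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof} See Section~\ref{sec:nec}. \end{IEEEproof}

\begin{remark}\label{rem:low}
Without \eqref{eq:n3} this is the known point-to-point bound. To recover its
consequence for $p\le\theta$, take $J_0=1/A+p\le1/B$ and
\begin{equation}\label{eq:F}
F(j)=J_0/j+\log j .
\end{equation}
The function $F$ decreases up to $J_0$ and increases afterwards, so
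$F(j_+)+mF(j_-)\ge F(J_0)+mF(1/B)$. Average this and use \eqref{eq:n1},
\eqref{eq:n2} and $\avg\log G_k\le\log(AJ_0)$. The result is $KD\ge1/J_0+mB$,
which uncoded transmission attains.
\end{remark}

\subsection{Hybrid scheme}

Encoder~$i$ quantizes its source according to the test channel
$U_i=\sqrt\lambda S_i+Q_i$, where the $Q_i$ are independent standard Gaussians,
and sends $X_i=\alpha S_i+\sqrt v\,U_i$. For $\alpha,\lambda,v\ge0$ define
\begin{equation}
a=\alpha+\sqrt{\lambda v},\quad G=1+Aa^2+v,\quad
J_+=\frac1A+\lambda+\alpha^2,\quad J_-=\frac1B+\lambda .
\end{equation}
Call the triple $(\alpha,\lambda,v)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
a^2+v\le p\qquad\text{and}\qquad AJ_+(BJ_-)^m\le G .
\end{equation}
The admissible set is compact and contains the \emph{uncoded triple}
$(\sqrt p,0,0)$. Let
\begin{equation}\label{eq:DH}
D_{\rm H}(p)=\min_{\text{admissible }(\alpha,\lambda,v)}\
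\frac1K\Bigl(\frac1{J_+}+\frac m{J_-}\Bigr).
\end{equation}

\begin{theorem}\label{th:ach}
$D^*(p)\le D_{\rm H}(p)$ for all $p>0$.
\end{theorem}
\begin{IEEEproof}
This is the scheme of \cite{LT,MLK} with $K$ encoders. For completeness it is
analyzed in Section~\ref{sec:ach}.
\end{IEEEproof}

\subsection{When the two conditions agree}

Consider a triple with $\alpha>0$ that meets both constraints in \eqref{eq:adm}
with equality. Either $\lambda,v>0$, and we put $b=\sqrt{v/\lambda}$, or it is
the uncoded triple, and we put $b=\sqrt{KG}-A\alpha>0$. In both cases
$a=\alpha+b\lambda$ and $v=b^2\lambda$. Define
\begin{equation}
x=\frac1{\alpha b},\quad h=\frac ab,\quad \bar J=xJ_++(1-x)J_-,\quad
\bar\sigma=\frac{m\rho\,ab\,\bar J}{G(1+h)} .
\end{equation}
Then
\begin{equation}\label{eq:id}
h=\lambda+x\alpha^2=\bar J-c,\qquad ab=v+\frac1x,\qquad
a^2=h\Bigl(v+\frac1x\Bigr).
\end{equation}

\begin{definition}
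Such a triple is \emph{stationary} if $x\le1$ and there are numbers $J_0$ and
$\sigma\in(0,\bar\sigma]$, with $\sigma=\bar\sigma$ when $\lambda>0$, such that
\begin{equation}\label{eq:stat}
1-\frac{J_0}{J_+}=\sigma\frac{xJ_+}{\bar J},\qquad
m\Bigl(1-\frac{J_0}{J_-}\Bigr)=\sigma\frac{(1-x)J_-}{\bar J}.
\end{equation}
\end{definition}

These are first-order conditions for \eqref{eq:DH}. At the uncoded triple they
are governed by the inequality
\begin{equation}\label{eq:U}
A^2\bigl(G+\rho Ap-2\rho\sqrt{KGp}\bigr)\ge B^2G^2,\qquad G=1+Ap .
\end{equation}

\begin{lemma}\label{lem:stat}
(i) A minimizer in \eqref{eq:DH} with $\lambda>0$ and
$(1+B\lambda)^m\ge1+\lambda/\theta$ is stationary. The last inequality always
holds if $\rho\ge m^{-2}$.

(ii) If \eqref{eq:U} fails, the uncoded triple is not a minimizer. If
\eqref{eq:U} holds, $\rho\ge m^{-2}$ and $p>\theta$, then the uncoded triple is
stationary.
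\end{lemma}
\begin{IEEEproof} See the Appendix. \end{IEEEproof}

\begin{theorem}\label{th:match}
For a stationary triple let $h_0=x(J_0-1/A)+(1-x)(J_0-1/B)^+$. Suppose that
$h_0>\rho/B$ and $\sigma<1$, and define $t$ by \eqref{eq:ct} with
$q=\sqrt{\rho(1+1/h_0)}$. If
\begin{equation}\label{eq:test}
\frac Km\,\sigma\Bigl(\frac t{J_0}+\frac1{1-\sigma}\Bigr)\le1,
\end{equation}
then $D^*(p)=D_{\rm H}(p)=\frac1K(1/J_++m/J_-)$.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sec:match}. \end{IEEEproof}

\subsection{The exact distortion at high SNR}

As $p\to\infty$, the distortion of uncoded transmission tends to the floor
$mB/K$. In contrast $D_{\rm H}(p)$ decreases to zero, because for any fixed
$\lambda$ the triple $(0,\lambda,p/(1+\lambda))$ is eventually admissible.

\begin{theorem}\label{th:high}
For every $K\ge3$ and $0<\rho<1$, we have $D^*(p)=D_{\rm H}(p)$ whenever
\begin{equation}\label{eq:high}
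D_{\rm H}(p)\le\frac{mB}K\min\Bigl\{\frac15,\ \rho^{1/(K-2)}\Bigr\}.
\end{equation}
If $\rho\ge m^{-2}$, the minimum may be replaced by $1/5$.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sec:high}. \end{IEEEproof}

\subsection{The exact distortion at every SNR}

\begin{theorem}\label{th:all}
Let $m^{-2}\le\rho\le1/(10m)$ and $1+p\ge100m^4\rho^3$. Then
$D^*(p)=D_{\rm H}(p)$, and uncoded transmission is optimal if and only if
\eqref{eq:U} holds.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sec:all}. \end{IEEEproof}

For these correlations the condition on $p$ holds whenever $P/N\ge1/10$. In the
lower part of the range it always holds, which gives the following.

\begin{corollary}\label{cor:all}
If $K\ge11$ and $m^{-2}\le\rho\le(100m^4)^{-1/3}$, then $D^*(p)=D_{\rm H}(p)$ for
every $p>0$, and \eqref{eq:U} is necessary and sufficient for the optimality of
uncoded transmission.
\end{corollary}

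\begin{remark}
In this range $m\rho\to0$ and $\theta\sim m\rho$ as $K\to\infty$. By
\eqref{eq:alpha} below, \eqref{eq:U} forces $p=O(m\rho)$. For such $p$ the two
sides of \eqref{eq:U}, divided by $G$, are $1+2m\rho+o(m\rho)$ and
$1+p+o(m\rho)$. So uncoded transmission stays optimal up to $p=(2+o(1))\theta$,
twice the previously known threshold, and no further.
\end{remark}

{\it Discussion:} The idea behind \eqref{eq:n3} is the following. A large
coherent gain needs inputs with a large linear part $a$ and a small nonlinear
power $v$. If a genie revealed all but a fraction $x$ of the sources, a linear
estimator would then gain precision $xa^2/(1+xv)$ on the normalized sum of the
remaining ones. Either the receiver has this precision without the genie, or the
code has spent mutual information that does not reduce its distortion. The factor
$\chi$ measures that waste. By \eqref{eq:id}, the hybrid scheme meets the bound
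with no waste at $x=1/(\alpha b)$.

We do not settle all parameters. The two-encoder problem, unequal powers or
correlations, and the values of $(K,\rho,p)$ with $p>\theta$ that fail the test
of Theorem~\ref{th:match} are not covered.

\section{Proof of Theorem~\ref{th:nec}}\label{sec:nec}

\subsection{Reductions and side information}

We may assume that the inputs have mean zero, since the receiver can add the
means back. Power and distortion are unchanged if one orthogonal matrix is
applied to all source blocks and another to all input blocks. By the singular
value decomposition we may therefore assume
\begin{equation}\label{eq:svd}
\frac1K\sum_i\E[\mathbf X_i\mathbf S_i^\T]=\operatorname{diag}(a_1,\dots,a_n),
\qquad a_k\ge0 .
\end{equation}
Next let $\Pi$ be a uniform permutation of $\{1,\dots,K\}$, independent of
everything else and known to the receiver, and let Encoder~$i$ use $f_{\Pi(i)}$.
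This preserves the total power, the distortion and \eqref{eq:svd}, and it makes
the encoders exchangeable.

Let $u_0=(1,\dots,1)^\T/\sqrt K$, $P_+=u_0u_0^\T$ and $P_-=I-P_+$. By
exchangeability, every $K\times K$ second-moment matrix below has the form
$[c_+,c_-]:=c_+P_++c_-P_-$.

Since $1-q<B$, each source vector can be written as $S_k=O_k+V_k$, with $O_k$
and $V_k$ independent Gaussian vectors and $V_k$ of covariance $I/\tau$. We take
the pairs $(O_k,V_k)$ IID and independent of $(\mathbf Z,\Pi)$. Given
$\mathbf O$, the sources are independent. Observing $O_k$ is equivalent to
observing $S_k$ in independent Gaussian noise of covariance $[1/t_+,1/t_-]$, where
\[
t_+=\tau-1/A=t,\qquad t_-=\tau-1/B\le t .
\]
Auxiliary variables of this kind come from multiterminal source coding
\cite{Oz,WTV,WCW}, and were applied to the MAC in \cite{LW,GGY}.

Let $\F=(\mathbf Y,\mathbf O,\Pi)$. Fix a time $k$, and write
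$S,V,X\in\mathbb R^K$, $Z$ and $a$ for the time-$k$ quantities. Define
\begin{gather*}
p_k=\E\|X\|^2/K,\qquad G_k=\E Y_k^2,\qquad
\operatorname{Cov}\bigl(S-\E[S|\mathbf Y,\Pi]\bigr)=[1/j_+,1/j_-],\\
e=S-\E[S|\F],\qquad \xi=X-\E[X|\F],\qquad
J'=[j'_+,j'_-]=(\E\,ee^\T)^{-1}.
\end{gather*}
These precisions are finite because $I(\mathbf S;\mathbf Y,\mathbf O|\Pi)<\infty$.
Clearly $j_+\ge1/A$, $j_-\ge1/B$, and \eqref{eq:n1} holds. Combining
$\E[S|\mathbf Y,\Pi]$ linearly with $O_k$ gives $j'_\pm\ge j_\pm+t_\pm$. Hence
\begin{equation}\label{eq:s}
s:=\max_\pm\frac{j'_\pm}{j_\pm+t_\pm}\ge1 .
\end{equation}
Finally, regress $\xi$ linearly on $e$:
\[
\xi=\Psi e+r,\qquad \Psi=[\psi_+,\psi_-],\qquad \E\,re^\T=0,\qquad
\E\,rr^\T=[\kappa_+,\kappa_-],\qquad \Delta=\psi_--\psi_+ .
\]

\subsection{The received power}

The first lemma refines the maximal correlation bound by using the whole
spectrum, in the spirit of \cite{Wit,KU}. Put
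\[
W=X-\E[X|\mathbf O,\Pi]-aV .
\]

\begin{lemma}\label{lem:pow}
We have $\E\,WV^\T=0$ and $\E\,WW^\T=v'I$ for some $v'\ge0$. Moreover
$w:=p_k-a^2-v'\ge0$, $G_k\le1+Ap_k$, and
\begin{equation}\label{eq:pow}
G_k\le1+p_k+m\rho\Bigl(a^2+\frac\rho{q^2}w\Bigr).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given $(\mathbf O,\Pi)$, the pairs $(W_i,V_i)$ are independent with mean zero.
Also $\E X_iV_i=(1-q)\E X_iS_i=a/\tau$. This proves the first statement.

We use Mehler's formula \cite{Jan}. If $\mathbf S,\mathbf S'$ are standard
Gaussian blocks whose coordinate pairs are IID Gaussian with correlation
$\gamma$, then $\E f(\mathbf S)g(\mathbf S')=\sum_\nu\gamma^\nu\langle
f_\nu,g_\nu\rangle$, where $f_\nu,g_\nu$ are the Hermite components of degree
$\nu$. Let $f_{i,\nu}$ be the components of the $k$th coordinate of $f_i$, and
let $\pi_\nu=\frac1K\sum_i\|f_{i,\nu}\|^2$. Then $p_k=\sum_{\nu\ge1}\pi_\nu$. By
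\eqref{eq:svd}, $\|\sum_if_{i,1}\|=Ka$, so $\pi_1\ge a^2$.

Two copies of $\mathbf S_i$ that are conditionally independent given $\mathbf O$
have correlation $q$. Therefore $v'=p_k-\sum_\nu q^\nu\pi_\nu-(1-q)a^2$, and
\[
w=\sum_{\nu\ge1}q^\nu\pi_\nu-qa^2\ge\sum_{\nu\ge2}q^\nu\pi_\nu .
\]
Furthermore
\[
G_k=1+p_k+\sum_{\nu\ge1}\rho^\nu
\Bigl(\frac1K\Bigl\|\sum_if_{i,\nu}\Bigr\|^2-\pi_\nu\Bigr)
\le1+p_k+m\rho a^2+m\sum_{\nu\ge2}\rho^\nu\pi_\nu .
\]
The bound $\rho^\nu\le\rho$ gives $G_k\le1+Ap_k$. The bound
$\rho^\nu\le(\rho/q)^2q^\nu$ for $\nu\ge2$ gives \eqref{eq:pow}.
\end{IEEEproof}

\subsection{The information cost of unequal slopes}

In the hybrid scheme $\psi_+=\psi_-=\alpha$. We now show that a code with
$\Delta\ne0$ wastes mutual information. Let $\ell=\lceil mx\rceil$ and
$y=\ell/K$. Then $1\le\ell\le m$, and $mx\le\ell\le mx+1$ gives
\begin{equation}\label{eq:xy}
\frac xy\le\frac Km,\qquad \frac{1-x}{1-y}\le\frac Km .
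\end{equation}
Put $j'_y=yj'_++(1-y)j'_-$ and
\begin{equation}\label{eq:d}
d=\frac{\Delta^2}{j'_y\bigl(\kappa_+/y+\kappa_-/(1-y)\bigr)},\qquad
\chi=s(1+d),
\end{equation}
with $d=0$ if $\Delta=0$.

\begin{lemma}\label{lem:inf}
At every time $d<\infty$, and \eqref{eq:n2} holds.
\end{lemma}

\begin{IEEEproof}
Let $u$ and $u'$ be the normalized indicator vectors of $\{1,\dots,\ell\}$ and
of its complement, and let $Q$ be the projection onto $u^\perp$. Let $\bar e$ be
the error of the best linear estimate of $u^\T e$ from $Qe$. Its variance is
$1/(u^\T J'u)=1/j'_y$. Hence the covariance of $Qe$, as an operator on $u^\perp$,
has determinant $j'_y/(j'_+(j'_-)^m)$.

Suppose we are given $\F$ and $Q\mathbf S=(QS_1,\dots,QS_n)$. Then we know $Qe$,
and so also $e-u\bar e$. We know the last $K-\ell$ source blocks, hence their
channel inputs, hence $u'^\T\xi$. So we know
\[
u'^\T\xi-u'^\T\Psi(e-u\bar e)=u'^\T r-\Delta\sqrt{y(1-y)}\;\bar e .
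\]
The term $u'^\T r$ is uncorrelated with $\bar e$ and has variance
$(1-y)\kappa_++y\kappa_-$. A linear estimate thus recovers $\bar e$, and with it
$u^\T S$, with mean squared error $1/(j'_y(1+d))$.

Now write $\ent(\mathbf S|\F)=\ent(Q\mathbf S|\F)+\ent(u^\T\mathbf S|\F,Q\mathbf S)$
and apply the Gaussian maximum-entropy bound at each time. The same bound applies
to the noisy observations equivalent to $\mathbf O$. This gives
\begin{align*}
\frac2n\ent(\mathbf S|\F)&\le
\avg\log\frac{(2\pi{\rm e})^K}{j'_+(j'_-)^m(1+d)},\\
\frac2nI(\mathbf S;\mathbf O|\mathbf Y,\Pi)&\le
\avg\Bigl(\log\frac{j_++t_+}{j_+}+m\log\frac{j_-+t_-}{j_-}\Bigr).
\end{align*}
Also $\frac2n\ent(\mathbf S)=\log((2\pi{\rm e})^KAB^m)$, and
\[
\ent(\mathbf S)-I(\mathbf S;\mathbf O|\mathbf Y,\Pi)-\ent(\mathbf S|\F)
=I(\mathbf S;\mathbf Y|\Pi)\le\frac n2\avg\log G_k<\infty .
\]
Both ratios in \eqref{eq:s} are at least one, so these relations prove the lemma.
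\end{IEEEproof}

\subsection{The linear part of the inputs}

\begin{lemma}\label{lem:lin}
$a^2\le\hat h\,(v'+1/x)$.
\end{lemma}

\begin{IEEEproof}
Let $T=\tau V-J'e$. Up to additive functions of $\F$, the variables $V$, $W$ and
$Z$ equal $e$, $\xi-ae$ and $-u_0^\T\xi$, respectively. Both $e$ and $r$ are
orthogonal to all functions of $\F$. Also $Z$ is independent of $(V,W)$, and
$\E\,WV^\T=0$. Hence
\begin{align*}
\E\,TT^\T&=J'-\tau I,& \E\,WT^\T&=aI-\Psi,& \E\,ZT&=\psi_+u_0,\\
\E\,rT^\T&=0,& \E\,Wr^\T&=[\kappa_+,\kappa_-],& \E\,Zr&=-\kappa_+u_0 .
\end{align*}
Equip random vectors with the semi-inner product
\[
\langle\zeta,\zeta'\rangle=x\,\E\,\zeta^\T P_+\zeta'
+\frac{1-x}m\,\E\,\zeta^\T P_-\zeta',
\]
and let $\tilde W=W+(Z/x)u_0$. Then
\[
\|\tilde W\|^2=v'+\frac1x,\qquad
\|T\|^2=h':=xj'_++(1-x)j'_--\tau,\qquad
\langle\tilde W,T\rangle=a-(1-x)\Delta .
\]
The vectors $T$, $P_+r$ and $P_-r$ are mutually orthogonal. The last two have
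squared norms $x\kappa_+$ and $(1-x)\kappa_-$, and their inner products with
$\tilde W$ are $-(1-x)\kappa_+$ and $(1-x)\kappa_-$. The projection of
$\tilde W$ onto their span therefore has squared norm
\[
\varrho^2=\frac{(1-x)^2}x\kappa_++(1-x)\kappa_- .
\]
By Bessel's inequality, $a-(1-x)\Delta\le\sqrt{h'(v'+1/x-\varrho^2)}$. By
\eqref{eq:xy} and \eqref{eq:d},
$(1-x)^2\Delta^2\le\frac Km\,d\,j'_y\varrho^2$. The Cauchy--Schwarz inequality
now gives
\[
a\le\sqrt{h'}\sqrt{v'+1/x-\varrho^2}+\sqrt{\tfrac Km\,d\,j'_y}\;\varrho
\le\sqrt{\bigl(h'+\tfrac Km\,d\,j'_y\bigr)(v'+1/x)} .
\]
With $H=t+\max\{j_+,j_-\}$, definition \eqref{eq:s} yields
\[
h'\le xj_++(1-x)j_--c+(s-1)H,\qquad j'_y\le sH .
\]
Since $(s-1)+ds=\chi-1$, we get $h'+\frac Km\,d\,j'_y\le\hat h$.
\end{IEEEproof}

Lemma~\ref{lem:lin} says that $a^2\le\frac{\hat h}{1+\hat h}(a^2+v'+1/x)$.
Substituting this in \eqref{eq:pow} and using $a^2+v'+w=p_k$ gives
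\eqref{eq:n3}. Theorem~\ref{th:nec} follows. \hfill$\square$

\section{Proof of Theorem~\ref{th:ach}}\label{sec:ach}

By slightly increasing first $v$ and then $\lambda$, we may assume that
$\lambda,v>0$ and that the second inequality in \eqref{eq:adm} is strict. An
arbitrarily small excess of power can be removed at the end by time-sharing with
silence.

Consider the single-letter Gaussian variables $(S,U,X,Y)$ of Section~II-B, and
write $\varphi$ for their densities and $n$-fold products. The covariance of $S$
given $(U,Y)$ is $[1/J_+,1/J_-]$, so
\[
I(U;Y)-I(U;S)=I(S,U;Y)-I(S;U,Y)=\frac12\log\frac G{AJ_+(BJ_-)^m}>0 .
\]
Thus $\ent(U|Y)<K\ent(U_1|S_1)$, and we can choose $R'$, $R$ and $\delta>0$ with
\begin{equation}\label{eq:rates}
I(U_1;S_1)<R'<R<R+\delta<\ent(U_1)-\ent(U|Y)/K .
\end{equation}

\subsection{Coding scheme}

{\bf Code Construction:} Each encoder has $\lceil{\rm e}^{nR}\rceil$ codewords,
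drawn independently from the $n$-fold law of $U_1$.

{\bf Encoding:} We use rejection sampling, as in \cite{HJMR}. Encoder~$i$ scans
its codewords and accepts $\mathbf u$ with probability
$\min\{1,{\rm e}^{-nR'}\varphi(\mathbf u|\mathbf s_i)/\varphi(\mathbf u)\}$. If
$\mathbf u_i$ is the first accepted word, it sends
$\alpha\mathbf s_i+\sqrt v\,\mathbf u_i$. It sends zero instead if no word is
accepted or if the energy would exceed $n(a^2+v+\delta)$.

{\bf Reconstruction:} The receiver looks for a unique tuple of codewords such
that, for all nonempty $\mathcal A\subseteq\{1,\dots,K\}$,
\begin{equation}\label{eq:dec}
\frac{\varphi(\mathbf u_{\mathcal A}|\mathbf y,\mathbf u_{\mathcal A^c})}
{\prod_{i\in\mathcal A}\varphi(\mathbf u_i)}>{\rm e}^{n|\mathcal A|(R+\delta)} .
\end{equation}
It applies the linear estimator $\E[S|U,Y]$ at each time and projects the result
onto the ball of radius $\sqrt{2nK}$. If there is no unique tuple, it outputs
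zero.

\subsection{Expected distortion}

Because $R'>I(U_1;S_1)$, the probability that a given word is accepted is
${\rm e}^{-nR'}(1-o(1))$, in probability over $\mathbf S_i$. Because $R>R'$, some
word is accepted with probability tending to one. Its conditional density is
proportional to
$\min\{\varphi(\mathbf u|\mathbf s_i),{\rm e}^{nR'}\varphi(\mathbf u)\}$. So the
sources, the accepted words and $\mathbf Y$ are within $o(1)$ in total variation
of $n$ independent copies of $(S,U,Y)$.

By exchangeability, $\ent(U_i|Y,U_1,\dots,U_{i-1})$ is nonincreasing in $i$.
Hence $\ent(U_{\mathcal A}|Y,U_{\mathcal A^c})\le|\mathcal A|\ent(U|Y)/K$. By
\eqref{eq:rates} and the law of large numbers, the true tuple satisfies
\eqref{eq:dec} with probability tending to one.

Condition on the sources, the noise, and the accepted indices and words. The
other codewords are then independent, each with density at most
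$\varphi/(1-{\rm e}^{-nR'})\le2\varphi$ for large $n$. By Markov's inequality, a
tuple that is wrong exactly on $\mathcal A$ satisfies \eqref{eq:dec} with
probability at most $2^K{\rm e}^{-n|\mathcal A|(R+\delta)}$. The union bound
shows that the probability of a decoding error vanishes.

The squared error per sample therefore converges in probability to
$(1/J_++m/J_-)/K$. The projection makes it uniformly integrable, so its mean
converges too. Fixing the codebooks and the acceptance coins gives a
deterministic code. \hfill$\square$

\section{Proof of Theorem~\ref{th:match}}\label{sec:match}

Apply Theorem~\ref{th:nec} to an arbitrary code, with the $x$ of the stationary
triple and the stated $q$. The assumption $h_0>\rho/B$ ensures $q<1$, and
$\rho/q^2=h_0/(1+h_0)$. Put $g_k=\max\{\hat h,h_0\}$.

\emph{Step 1: the received power.} Let $z=1/x-1\ge0$ and
$\Lambda(g)=(1+Ag)/(1+g)$. By \eqref{eq:n3} and \eqref{eq:id},
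\[
G_k+z\le(p_k+1/x)\Lambda(g_k),\qquad G+z=(p+1/x)\Lambda(h)=ab(1+Ah).
\]
Let $M=1+z/G$. Then
\begin{equation}\label{eq:sigM}
\bar\sigma=\frac{m\rho M\bar J}{(1+h)(1+Ah)} .
\end{equation}
Concavity of the logarithm gives $\log\frac{G_k}G\le M\log\frac{G_k+z}{G+z}$.
The derivative of $\log\Lambda(g)$ with respect to $\log(g+c)$ is
$m\rho(g+c)/((1+g)(1+Ag))$. It is nonincreasing because $c\ge1/A$, and at $g=h$
it equals $\bar\sigma/M$. The tangent bound at $h$, together with Jensen's
inequality for $\log(p_k+1/x)$, yields
\begin{equation}\label{eq:gain}
\avg\log\frac{G_k}G\le\sigma\avg\log\frac{g_k+c}{\bar J}
\end{equation}
for $\sigma=\bar\sigma$. If $\lambda=0$ then $G=1+Ap$, so the left side is also
at most zero. In that case \eqref{eq:gain} holds for every
$\sigma\in[0,\bar\sigma]$.

\emph{Step 2: a pointwise inequality.} With $F$ as in \eqref{eq:F}, let
\[
\Phi(j_+,j_-,\chi)=F(j_+)+mF(j_-)+\log\chi
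-\sigma\log\bigl(\max\{\hat h,h_0\}+c\bigr).
\]
We claim that $\Phi(j_+,j_-,\chi)\ge F(J_+)+mF(J_-)-\sigma\log\bar J$ whenever
$j_+\ge1/A$, $j_-\ge1/B$ and $\chi\ge1$.

Replacing $j_\pm$ by $\max\{j_\pm,J_0\}$ does not increase $\Phi$, and afterwards
$\hat h\ge h_0$. So it suffices to prove the claim for $j_\pm\ge J_0$, with
$\hat h$ in place of $\max\{\hat h,h_0\}$.

Let $J_1=J_0/(1-\sigma)$. For $j\ge J_1$ we have $jF'(j)=1-J_0/j\ge\sigma$. By
\eqref{eq:hhat}, multiplying $j_+$ or $j_-$ by a factor greater than one
multiplies $\hat h+c$ by at most that factor. So we may assume
$j_\pm\in[J_0,J_1]$.

Put $L=\frac Km(t+J_1)/J_0\ge1$ and $\bar\jmath=xj_++(1-x)j_-\ge J_0$. By
Bernoulli's inequality,
\[
\hat h+c\le\bar\jmath\,\bigl(1+L(\chi-1)\bigr)\le\bar\jmath\,\chi^L .
\]
Condition \eqref{eq:test} states that $\sigma L\le1$. Hence
\[
\Phi\ge F(j_+)+mF(j_-)-\sigma\log\bar\jmath .
\]
Condition \eqref{eq:test} also forces $\sigma\le1/2$, so
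$F''(j)=(2J_0-j)/j^3\ge0$ on $[J_0,J_1]$. The right side is thus convex on
$[J_0,J_1]^2$. By \eqref{eq:stat}, the point $(J_+,J_-)$ lies in this square and
the gradient vanishes there. The claim follows.

\emph{Step 3: conclusion.} Since $G=AJ_+(BJ_-)^m$, inequalities \eqref{eq:n2}
and \eqref{eq:gain} give
\[
\avg\bigl(\log(j_+j_-^m\chi)-\sigma\log(g_k+c)\bigr)
\le\log(J_+J_-^m)-\sigma\log\bar J .
\]
Subtract this from the time average of the claim in Step~2 and divide by
$J_0>0$. We obtain $\avg(1/j_++m/j_-)\ge1/J_++m/J_-$. With \eqref{eq:n1} and
Theorem~\ref{th:ach}, this completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{th:high}}\label{sec:high}

Take a minimizer in \eqref{eq:DH}. Since $m/J_-\le KD_{\rm H}(p)$, the hypothesis
gives $1+B\lambda\ge5$. If $\rho<m^{-2}$, it also gives
$(1+B\lambda)^{m-1}\ge1/\rho\ge1/(B\theta)$, and hence
$(1+B\lambda)^m\ge1+\lambda/\theta$. In either case the minimizer is stationary
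by Lemma~\ref{lem:stat}.

We have $h\ge\lambda\ge4/B$ and $\bar J\le h+1/B\le5h/4$. Using $G\ge Aa^2$ and
$m\rho<A$,
\[
\sigma\le\frac{\bar J}{h(1+h)}\le\frac14 .
\]
By \eqref{eq:stat}, $J_0\ge(1-\sigma)\bar J$. So both $J_0$ and $h_0$ are at least
\[
J_0-c\ge h-\sigma\bar J\ge\frac{11}{16}h\ge\frac{11}{4B} .
\]
It follows that $1-q^2=B-\rho/h_0\ge7B/11$. Then $t\le2/(1-q^2)\le22/(7B)$ and
$t/J_0\le8/7$. The left side of \eqref{eq:test} is at most
$\frac32\cdot\frac14\cdot(\frac87+\frac43)=\frac{13}{14}$, and
Theorem~\ref{th:match} applies. \hfill$\square$

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

If \eqref{eq:U} fails, uncoded transmission is not optimal, by
Lemma~\ref{lem:stat}(ii) and Theorem~\ref{th:ach}. For $p\le\theta$ the theorem
then follows from Remark~\ref{rem:low}. Let $p>\theta$. A minimizer with
$\lambda=0$ is the uncoded triple. So Lemma~\ref{lem:stat} shows that every
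minimizer is stationary, and that the uncoded triple is stationary when
\eqref{eq:U} holds. It remains to prove that \emph{every} stationary triple
passes the test of Theorem~\ref{th:match}.

Write $\epsilon=m\rho$. The hypotheses imply
\begin{gather*}
m\ge10,\qquad \epsilon\le0.1,\qquad \rho\le0.01,\qquad m\sqrt\rho\ge1,\\
A\le1.1,\qquad K/m\le1.1,\qquad G\ge1+p\ge100m^4\rho^3 .
\end{gather*}

\emph{Step 1: bounds on $\alpha$ and $b$.} By \eqref{eq:id} and $x\le1$,
\[
abxJ_+=(1+xv)\Bigl(\frac1A+\lambda+\alpha^2\Bigr)
\le1+v+(1+xv)\Bigl(\frac\lambda x+\alpha^2\Bigr)=1+v+a^2\le G .
\]
So $\eta:=1-J_0/J_+\le\epsilon/(1+h)$ by \eqref{eq:stat}. Also
$J_0\le J_-\le(1+h)/B$. Therefore
\begin{equation}\label{eq:alpha}
\alpha^2=\theta+J_+-J_-\le\theta+\frac{\eta J_-}{1-\eta}
\le\frac{1.1\epsilon}B+\frac\epsilon{B(1-\epsilon)}\le2.25\epsilon .
\end{equation}
Next, $b^2\le KG$. For $\lambda=0$ this is clear from the definition of $b$. For
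$\lambda>0$ it follows from $A+mB=K$ and
\[
\lambda(b^2-A)\le G-AJ_+=G\bigl(1-(1+B\lambda)^{-m}\bigr)\le mB\lambda G .
\]
Together these bounds give
\begin{equation}\label{eq:x}
1/x=\alpha b\le1.6\,m\sqrt{\rho G}.
\end{equation}

\emph{Step 2: bounds on $\sigma$ and $J_0$.} By \eqref{eq:x},
$M\le1+1.6m\sqrt{\rho/G}$. With $G\ge100m^4\rho^3$ this gives
$\epsilon M\le0.26$. With $G\ge1$ it gives $M\le2.6m\sqrt\rho\le0.26m$. Let
$\iota=J_--J_0$. Both $\bar J$ and $J_-$ are at most $(1+h)/B$, so
\eqref{eq:stat} and \eqref{eq:sigM} give
\[
\sigma\le\frac{\epsilon M}B\le0.263,\qquad
\iota\le\frac{\rho M}{B^2}\le0.266\min\Bigl\{\frac1m,\ m\rho\Bigr\}.
\]
In particular $J_0\ge1-\iota\ge0.97$.

\emph{Step 3: $h_0\ge2.5\rho$.} By definition,
\[
h_0=x(\theta+\lambda-\iota)+(1-x)(\lambda-\iota)^+
\ge\max\{\lambda-\iota,\ x(\theta-\iota)\}.
\]
If $m\lambda\ge0.52$, then $h_0\ge0.25/m\ge2.5\rho$. Otherwise
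\[
G=AJ_+(1+B\lambda)^m\le\bigl(1+1.1(0.052+0.225)\bigr){\rm e}^{0.52}<2.25,
\]
and \eqref{eq:x} gives $x\ge1/(0.24m)$. Since $\theta\ge m\rho/1.1$, we have
$\theta-\iota\ge0.64m\rho$. So again $h_0\ge2.5\rho$.

\emph{Step 4: the test.} Now $q^2=\rho+\rho/h_0\le0.41$. Hence $\tau\le2.782$,
$t\le1.88$ and $t/J_0\le1.94$. The left side of \eqref{eq:test} is at most
$1.1\cdot0.263\cdot(1.94+1.36)<0.96$. \hfill$\square$

\appendix[Proof of Lemma~\ref{lem:stat}]

For a given $J_0$ write $\gamma_\pm=1/J_\pm-J_0/J_\pm^2$. Then \eqref{eq:stat}
reads $\gamma_+=x\sigma/\bar J$ and $m\gamma_-=(1-x)\sigma/\bar J$.

\emph{Part (i).} Admissibility and $\lambda>0$ force $v>0$, so all functions are
smooth near the minimizer. Put $b=\sqrt{v/\lambda}$ and $h=a/b$. By the Fritz
John conditions there are $J_0,\beta,\mu\ge0$, not all zero and satisfying
complementary slackness, such that
\[
J_0\Bigl(\frac1{J_+}+\frac m{J_-}\Bigr)+\beta\log\frac{AJ_+(BJ_-)^m}G
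+\mu(a^2+v)
\]
has zero derivative in $\lambda$ and in $v$. Its derivative in $\alpha$ is
nonnegative, and is zero if $\alpha>0$.

If $\beta=0$, the $v$-derivative gives $\mu=0$, and the $\lambda$-derivative
then gives $J_0=0$. So we may take $\beta=1$. With $\omega=A/G-\mu$, the
conditions for $v$, $\lambda$ and $\alpha$ are
\[
\mu-1/G=\omega h,\qquad \gamma_++m\gamma_-=\omega ab,\qquad
\alpha\gamma_+\ge\omega a .
\]
The first gives $\omega=m\rho/(G(1+h))>0$ and $\mu>0$. So both constraints are
tight. The third forces $\alpha>0$ and is therefore an equality. Thus
$\gamma_+=x\omega ab$ and $m\gamma_-=(1-x)\omega ab$. Once $x\le1$ is shown, this
is \eqref{eq:stat} with $\sigma=\bar\sigma$.

Suppose $x>1$. Then $\gamma_-<0<\gamma_+$, so $J_-<J_0<J_+$ and $\alpha^2>\theta$.
Moreover $b<1/\alpha$, which gives
\[
AJ_+(1+B\lambda)^m=G<1+A\Bigl(\alpha+\frac\lambda\alpha\Bigr)^2
+\frac\lambda{\alpha^2}=AJ_+\Bigl(1+\frac\lambda{\alpha^2}\Bigr).
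\]
This contradicts $(1+B\lambda)^m\ge1+\lambda/\theta$. If $\rho\ge m^{-2}$, that
inequality holds because $(1+B\lambda)^m\ge1+mB\lambda$ and $mB\theta\ge1$.

\emph{Part (ii).} At the uncoded triple $\alpha^2=p$, $G=AJ_+$ and $J_-=1/B$. The
definition of $b$ gives
\begin{equation}\label{eq:b}
b^2+2A\alpha b=A+mBG,\qquad
b^2+2\alpha b-1=m\bigl(G+\rho Ap-2\rho\sqrt{KGp}\bigr).
\end{equation}
Define $\Theta(b')=(b'^2+2\alpha b'-1)/J_+^2-m/J_-^2$. Then \eqref{eq:U} is
equivalent to $\Theta(b)\ge0$.

For $b'>b$ and small $\delta>0$, consider the triples
$(\sqrt{p-b'^2\delta}-b'\delta,\ \delta,\ b'^2\delta)$, which have power $p$.
Along them, the derivative of $\log\frac G{AJ_+(BJ_-)^m}$ at $\delta=0$ is
$(b'^2+2A\alpha b'-A-mBG)/G>0$, so they are admissible. The derivative of
$1/J_++m/J_-$ is $\Theta(b')$. If $\Theta(b)<0$, taking $b'$ close to $b$ gives a
triple better than the uncoded one.

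Now let $\Theta(b)\ge0$ and $p>\theta\ge1/(mB)$. By \eqref{eq:b},
$b^2+2A\alpha b\ge A+G/p=\alpha^{-2}+2A$, so $b\ge1/\alpha$ and $x\le1$. For
$\sigma\in[0,\bar\sigma]$, define $J_0$ by the first equation in \eqref{eq:stat},
and consider
\[
\Xi(\sigma)=m\gamma_--(1-x)\sigma/\bar J=m\gamma_--(\alpha b-1)\gamma_+ .
\]
At $\sigma=0$ we have $J_0=J_+>J_-$, so $\Xi(0)<0$. At $\sigma=\bar\sigma$ we
have $\gamma_+=m\rho/(G(1+\alpha/b))$, and $J_0=J_+(1-\gamma_+J_+)>0$ because
$m\rho<A$. By \eqref{eq:b},
\[
(1-2\alpha b-b^2)\gamma_++m\gamma_-=J_0\Theta(b)-\frac{m\rho b^2}G
=J_0\Theta(b)-(b^2+\alpha b)\gamma_+ .
\]
Hence $\Xi(\bar\sigma)=J_0\Theta(b)\ge0$. By continuity $\Xi$ vanishes somewhere
in $(0,\bar\sigma]$, which is the second equation in \eqref{eq:stat}.
\hfill$\square$

\end{document}
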